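\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{clm}[lem]{Claim}
\newtheorem{defin}[lem]{Definition}
\newtheorem{conj}{Conjecture}
\renewcommand{\theconj}{\Alph{conj}}
\newtheorem{problem}{Problem}

\newcommand{\Pro}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Bin}{\mathrm{Bin}}

\title{Jumps and Reversals in Majority Dynamics and the Median Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{median process}, the vertices of a graph start with independent uniform opinions in $[0,1]$, and each repeatedly adopts the median opinion of its neighbours. Its level sets perform majority dynamics. Amir, Baldasso and Beilin conjectured that the opinion of a vertex always has a unimodal law, and that this law can only become more concentrated with time.

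We disprove both conjectures, the first even on Cayley graphs. We also show that on the $d$-regular tree the limiting density of majority dynamics is continuous in the initial density if and only if $d\le4$. For $d\ge5$ the median process converges without fixating, in contrast with the theorem of Damron and Sen for $d=3$.

The main tools are spectral and entropy inequalities for factors of i.i.d., and the construction, at a finite time, of an infinite minority which can never be eroded.
\end{abstract}

\section{Introduction}

Let $G$ be a graph of bounded degree. Give each vertex $v$ a uniform variable $U_v\in[0,1]$ and a Poisson clock of rate one, all independent. \emph{Majority dynamics} with density $p$ starts from $\xi^p_0(v)=\ind\{U_v\le p\}$. When the clock of $v$ rings at time $t$, we set
\[
\xi^p_t(v)=
\begin{cases}
1-\xi^p_{t-}(v), & \text{if more than half of the neighbours of $v$ disagree with $v$,}\\
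\xi^p_{t-}(v), & \text{otherwise.}
\end{cases}
\]
The \emph{median process} starts from $\eta_0(v)=U_v$. When the clock of $v$ rings, $v$ takes the median of the opinions of its neighbours, its own opinion being included if its degree is even. The two processes are related by $\xi^p_t(v)=\ind\{\eta_t(v)\le p\}$, so that
\[
\mu^v_t(p):=\Pro\big(\xi^p_t(v)=1\big)
\]
is the distribution function of $\eta_t(v)$. By symmetry, $\mu^v_t(1-p)=1-\mu^v_t(p)$.

The median process was introduced by Damron and Sen \cite{DS} on the $3$-regular tree. Amir, Baldasso and Beilin \cite{ABB} studied it on general graphs. They expressed the expectation that taking medians favours moderate opinions in two conjectures.

\begin{conj}[{Unimodality, \cite[Conjectures 3.7 and 3.8]{ABB}}]\label{conj:A}
For all $G$, $v$ and $t$, the density of $\eta_t(v)$ is non-decreasing on $[0,\frac12]$. Equivalently, $\mu_t^v$ is convex on $[0,\frac12]$.
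\end{conj}

\begin{conj}[{Monotonicity, \cite[Conjectures 3.1 and 3.2]{ABB}}]\label{conj:B}
For all $G$, $v$ and $p\le\frac12$, the function $t\mapsto\mu^v_t(p)$ is non-increasing.
\end{conj}

We show that both are false. The first fails because majority dynamics can have a discontinuous phase transition at a density other than $\frac12$. We also determine which regular trees have a discontinuous transition.

\subsection{Results}

On a Cayley graph we omit $v$ from the notation. There, for each $p$, every vertex almost surely changes its value in $\xi^p$ finitely many times (Lemma~\ref{lem:fix}), and we write
\[
\theta(p):=\lim_{t\to\infty}\mu_t(p),\qquad p_*:=\inf\{p:\ \theta(p)>0\}.
\]
For an integer $k\ge2$ put $m=k^2$ and $s=k^2+6k$. Let $G_k$ be the Cayley graph of the free product of $\Z_m$ and $s$ copies of $\Z_2$, generated by all non-trivial elements of the factors. Thus each vertex belongs to one clique of size $m$ and is incident to $s$ further edges, all of which are bridges.

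\begin{thm}\label{thm:cayley}
For all sufficiently large $k$, the graph $G_k$ satisfies $0<p_*<\frac12$, and $\theta$ is discontinuous at $p_*$. In particular, for all sufficiently large $t$, the function $\mu_t$ is not convex on $[0,\frac12]$.

Moreover, Conjecture~\ref{conj:A} fails on some finite Cayley graph.
\end{thm}

Our second result concerns the $d$-regular tree $\T_d$. The case $d=3$ is due to Damron and Sen \cite{DS}.

\begin{thm}\label{thm:tree}
Let $d\ge3$. On $\T_d$ the function $\theta$ is continuous if and only if $d\le4$.

For $d\ge5$ the median process converges almost surely, but a given vertex changes its opinion infinitely often with positive probability. This probability is $1-O(d^{-1/2})$ as $d\to\infty$.
\end{thm}

Finally, an opinion may concentrate arbitrarily close to $\frac12$ and later spread out again.

\begin{thm}\label{thm:time}
For every $\ep\in(0,\frac14)$ there are a finite connected graph, a vertex $v$ and a time $t_0$ such that
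\[
\mu^v_{t_0}\big(\tfrac12-\ep\big)\le\ep,\qquad\text{while}\qquad \lim_{t\to\infty}\mu^v_t(p)\ge \frac{p^2}{8}\quad\text{for all }p\in[0,1].
\]
In particular, Conjecture~\ref{conj:B} fails for every $p\in(0,\frac12)$.
\end{thm}

\subsection{Examples}

{\bf The zero-temperature Ising model.} When all degrees are odd there are no ties, and majority dynamics is the zero-temperature Glauber dynamics of the Ising model. The degree of $G_k$ is $2k^2+6k-1$, so Theorem~\ref{thm:cayley} applies to that model. So does Theorem~\ref{thm:tree} for odd $d$. Among regular trees of odd degree, the limiting magnetisation is therefore continuous only on $\T_3$.

\medskip
{\bf Non-amenable groups.} Every finitely generated non-amenable group has a Cayley graph whose random walk has spectral radius below $\frac12$, by a theorem of Thom \cite{Thom}. By Lemma~\ref{lem:gap} and Proposition~\ref{prop:jump} below, on such a graph $\theta$ is discontinuous and the median process converges without fixating.

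\subsection{Background and motivation}

\textbf{Opinion dynamics.} Mossel, Neeman and Tamuz \cite{MNT} studied majority dynamics as a way of aggregating information. It follows from their work that $\mu^v_t(p)\le p$ for $p\le\frac12$, and each of the two conjectures would strengthen this bound. In \cite{ABB} both conjectures are verified for complete graphs and for $\Z$.

That paper also rules out two stronger statements. Monotonicity may fail on $K_{3,n}$ if the order of updates is prescribed, and an example of Lehner shows that the mean of an odd monotone Boolean function need not be convex in $p$ on $[0,\frac12]$. Neither example contradicts the conjectures themselves. From the first we borrow the idea that a few vertices of high degree can impose their value on many others.

\medskip
\textbf{Trees.} Howard \cite{Howard} proved that $p_*(\T_3)<\frac12$. Damron and Sen \cite{DS} proved his conjecture that $\theta$ is continuous on $\T_3$, and showed that the median process fixates there. Fixation on $\Z^2$ was proved in \cite{ABB}. For higher degrees, Caputo and Martinelli \cite{CM} showed that the consensus threshold of zero-temperature Glauber dynamics tends to $\frac12$, and Kanoria and Montanari \cite{KM} bounded the threshold of the synchronous model. To our knowledge, continuity of $\theta$ on $\T_d$ had not been decided for any $d\ge4$.

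Theorem~\ref{thm:tree} parallels a classical fact about bootstrap percolation on trees \cite{CLR}: the $2$-core of an i.i.d.\ set appears continuously, while the $3$-core appears with a jump. There the sites change in one direction only and the density solves an explicit recursion. Here sites change in both directions and we have no such recursion.

\subsection{Outline and highlights}

In the final configuration, every vertex agrees with at least half of its neighbours. This configuration is also a factor of i.i.d. On a sufficiently expanding graph a sparse factor of i.i.d.\ spans few edges, so the final density of ones is either zero or bounded away from zero. Hence $\theta$ has a jump.

A jump at $\frac12$ is compatible with Conjecture~\ref{conj:A}. The main step towards Theorem~\ref{thm:cayley} is therefore to show that on $G_k$ the ones survive at some density below $\frac12$. At $p=\frac12$, the same spectral inequality which produced the jump shows that the total pull of the bridges at a vertex is only of order $k$. A clique whose initial excess of ones is a large multiple of $k$ overcomes this pull, and becomes almost unanimous by a fixed time. Such cliques contain an infinite self-supporting family. Since the argument uses only a finite time, it tolerates a small decrease of $p$. Certifying survival by a stable set present at a finite time is the strategy of \cite{Howard} and \cite{KM}.

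For $d\le4$ any bi-infinite path of ones is permanent, and we show that such paths are robust under small perturbations. As in \cite{DS}, this uses mass transport. Theorem~\ref{thm:time} is proved in Section~\ref{sec:time}, by storing a minority opinion in two hubs and releasing it through a long delay line.

\subsection{Open problems}

The graphs in Theorem~\ref{thm:time} are far from homogeneous.

\begin{problem}
Does Conjecture~\ref{conj:B} hold on vertex-transitive graphs?
\end{problem}

Theorem~\ref{thm:tree} does not locate the jump. A positive answer to the next question would refute Conjecture~\ref{conj:A} on regular trees as well.

\begin{problem}
Is $p_*(\T_d)<\frac12$ for odd $d\ge5$?
\end{problem}

\section{From jumps of the density to stable sets}\label{sec:reduce}

In this section we derive Theorems~\ref{thm:cayley} and~\ref{thm:tree} from three lemmata. These are proved in Section~\ref{sec:lems}, using the tools collected in Section~\ref{sec:tools}.

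\subsection{Notation}

We call $U_v$ and the clock of $v$ the \emph{data} of $v$. In a Cayley graph, $o$ is the identity, $d$ is the degree and $\lambda$ is the norm of the adjacency operator on $\ell^2$. For a set of vertices $Y$, we write $\deg_Y(v)$ for the number of neighbours of $v$ in $Y$.

The update rule is monotone. Thus, for fixed clocks, raising initial values or freezing a vertex at $1$ can only raise the process, and freezing a vertex at $0$ can only lower it. In particular $\theta$ is non-decreasing.

\begin{defin}[Stable set]
A set $Y$ is \emph{stable} if $\deg_Y(v)\ge\frac12\deg(v)$ for every $v\in Y$.
\end{defin}

If $\xi^p$ equals $1$ on a stable set at some time, then it does so at all later times. On a Cayley graph the final set
\[
Z^p:=\{v:\ \xi^p_t(v)=1\text{ for all large }t\}
\]
is almost surely stable, and $\Pro(o\in Z^p)=\theta(p)$.

\begin{defin}[Branch]
If the edge $\{v,u\}$ is a bridge, the \emph{branch} $B(v,u)$ is the component of $u$ after this edge is deleted.
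\end{defin}

The evolution in $B(v,u)$ is determined by the data in $B(v,u)$ and the trajectory of $v$.

\subsection{Properties of the final density}

\begin{lem}[Gap]\label{lem:gap}
Suppose that $\theta(p)>0$.
\begin{enumerate}
\item[(a)] On a Cayley graph with $\lambda<d/2$ we have $\theta(p)\ge\dfrac{d/2-\lambda}{d-\lambda}$.
\item[(b)] On $\T_d$ with $d\ge5$ we have $\theta(p)\ge e^{-2}2^{-d}$.
\end{enumerate}
\end{lem}

\begin{lem}[Survival]\label{lem:surv}
For all sufficiently large $k$ there is $p<\frac12$ such that $\theta(p)>0$ on $G_k$.
\end{lem}

\begin{lem}[Robustness]\label{lem:robust}
On $\T_3$ and $\T_4$ the function $\theta$ is left-continuous on $(0,1]$.
\end{lem}

The consequences of a gap are as follows.

\begin{prop}\label{prop:jump}
Let $G$ be a Cayley graph on which $\theta$ takes no value in $(0,\gamma)$, where $\gamma>0$. Then $p_*\in(0,\frac12]$ and $\theta$ has a jump of size at least $\gamma$ at $p_*$. The median process converges almost surely, and with probability at least $2\gamma$ the opinion of $o$ changes infinitely often.
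\end{prop}

\begin{proof}
Since $\theta(\frac12)=\frac12$, we have $p_*\le\frac12$ and $\gamma\le\frac12$. By Lemma~\ref{lem:fix} we have $\theta(p)\le(d+1)p$, so $p_*\ge\gamma/(d+1)$. The function $\theta$ vanishes below $p_*$ and is at least $\gamma$ above it.

Almost surely $\ind\{\eta_t(o)\le p\}$ converges for every rational $p$. Hence $\eta_t(o)$ converges to a limit $\eta_\infty$, and
\[
\Pro(\eta_\infty<p)\le\theta(p)\le\Pro(\eta_\infty\le p)\qquad\text{for all }p.
\]
The jumps of $\theta$ are therefore the atoms of $\eta_\infty$. If $p_*<\frac12$ then, by symmetry, each of $p_*$ and $1-p_*$ carries mass at least $\gamma$. If $p_*=\frac12$ then this point carries mass one.

Each $\eta_t(o)$ equals one of the countably many variables $U_v$, and almost surely none of these is $p_*$ or $1-p_*$. So on the event $\eta_\infty\in\{p_*,1-p_*\}$ the limit is almost surely never attained, and the opinion changes infinitely often.
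\end{proof}

\subsection{Reduction of Theorems~\ref{thm:cayley} and~\ref{thm:tree}}

Recall that the adjacency operator of $\T_d$ has norm $2\sqrt{d-1}$ \cite{Kesten}.

\begin{proof}[Proof of Theorem~\ref{thm:cayley}]
The bridges of $G_k$ form disjoint copies of $\T_s$, and the other edges form disjoint cliques of size $m$. Hence, for $k\ge6$,
\[
\lambda\le m-1+2\sqrt{s-1}\le m+2k+5<m+3k-\tfrac12=\tfrac d2 .
\]
By Lemma~\ref{lem:gap}(a) and Proposition~\ref{prop:jump}, $\theta$ is discontinuous at $p_*>0$. By Lemma~\ref{lem:surv}, $p_*<\frac12$.

A convex function is continuous in the interior of its domain, so $\theta$ is not convex on $[0,\frac12]$. Thus there are three points of $[0,\frac12]$ at which $\theta$ strictly violates the inequality defining convexity. Since $\mu_t\to\theta$ pointwise, $\mu_t$ violates it at the same points for all large $t$.

Fix such a $t$. A free product of finitely many finite groups is residually finite \cite{Gruenberg}. So for every $R$, some finite quotient has a Cayley graph whose balls of radius $R$ are isomorphic to those of $G_k$. By Lemma~\ref{lem:local}, the strict violation persists on this graph when $R$ is large.
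\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
For $d\le4$, Lemma~\ref{lem:robust} and the identity $\theta(1-p)=1-\theta(p)$ show that $\theta$ is continuous. For $d\ge5$, apply Proposition~\ref{prop:jump} with the gap given by Lemma~\ref{lem:gap}(b). For large $d$, Lemma~\ref{lem:gap}(a) allows us to take
\[
\gamma=\frac{d/2-2\sqrt{d-1}}{d-2\sqrt{d-1}}=\frac12-O(d^{-1/2}).\qedhere
\]
\end{proof}

\section{Preliminaries}\label{sec:tools}

The facts in this section are known. We include the short proofs.

\subsection{Locality and fixation}

\begin{lem}\label{lem:local}
Suppose that all degrees are at most $\Delta$, and fix $v$, $t$ and $R$. There is an event of probability at least $1-\Delta^Rt^{R+1}/(R+1)!$, depending only on the clocks in the ball of radius $R$ around $v$, on which the trajectory of $v$ up to time $t$ is determined by this ball and its data. The same holds if some vertices are frozen.

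In particular, the probability of an event involving finitely many vertices at time $t$ is continuous in $p$.
\end{lem}

\begin{proof}
Trace backwards in time the rings which can affect $v$. This exploration meets a ring at distance $R$ only if there is a self-avoiding path $v=v_0,\dots,v_R$ whose clocks ring at decreasing times in $[0,t]$. The expected number of such paths is at most $\Delta^Rt^{R+1}/(R+1)!$. The probabilities in the last assertion are therefore uniform limits of polynomials in $p$.
\end{proof}

We use the \emph{mass transport principle}: if a random function $F(v,u)\ge0$ on a Cayley graph has a law invariant under the group, then $\E\sum_uF(o,u)=\E\sum_uF(u,o)$. The next lemma is the energy argument of Nanda, Newman and Stein \cite{NNS}.

\begin{lem}\label{lem:fix}
On a Cayley graph, the expected number of changes of $\xi^p_t(o)$ is at most $dp$. In particular $\theta(p)$ exists and $\theta(p)\le(d+1)p$.
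\end{lem}

\begin{proof}
Let $D_t$ be the number of neighbours which disagree with $o$ at time $t$. By mass transport, changes at $o$ and changes at its neighbours contribute equally to the derivative of $\E D_t$. Hence
\[
\frac{d}{dt}\E D_t=2\,\E\big[(d-2D_t)\ind\{2D_t>d\}\big]\le-2\,\Pro(2D_t>d).
\]
The expected number of changes is thus $\int_0^\infty\Pro(2D_t>d)\,dt\le\frac12\E D_0\le dp$.
\end{proof}

\subsection{On factors of i.i.d.}

A \emph{factor of i.i.d.}\ on a group $\Gamma$ is a family $(f_v)_{v\in\Gamma}$ obtained from the data by a measurable map which commutes with left translations. Both $\xi^p_t$ and the indicator of $Z^p$ are factors of i.i.d. For the following bound see Kechris and Tsankov \cite{KT} and Lyons and Nazarov \cite{LN}.

\begin{lem}[Spectral bound]\label{lem:spec}
Let $S\subset\Gamma$ be finite and symmetric, and let $\lambda_S$ be the norm of the adjacency operator of the graph with edges $\{v,vg\}$, $g\in S$. Every square-integrable factor of i.i.d.\ with mean zero satisfies
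\[
\E\Big(\sum_{g\in S}f_g\Big)^2\le\lambda_S^2\,\E f_o^2 .
\]
\end{lem}

\begin{proof}
Choose an orthonormal basis, containing the constant $1$, for the functions of the data of one vertex. Finite products of these over distinct vertices form an orthonormal basis of $L^2$. The group permutes the non-constant products, with finite stabilisers. The space of mean-zero functions is therefore a direct sum of representations $\ell^2(\Gamma/H)$ with $H$ finite. Each of them embeds in $\ell^2(\Gamma)$, where $\sum_{g\in S}g$ has norm $\lambda_S$.
\end{proof}

On trees we also use the edge--vertex entropy inequality; see Bowen \cite{Bowen} and Backhausz and Szegedy \cite{BS}. Below, $H$ denotes entropy and $I$ denotes mutual information.

\begin{lem}[Entropy bound]\label{lem:ent}
Let $(f_v)$ be a factor of i.i.d.\ on $\T_d$ which takes finitely many values and commutes with all automorphisms. Then for adjacent $v,u$ we have $\frac d2H(f_v,f_u)\ge(d-1)H(f_v)$. Equivalently, $I(f_v;f_u)\le\frac2dH(f_v)$.
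\end{lem}

\subsection{Concentration}

Hoeffding's inequality states that a sum of at most $n$ independent $\{-1,1\}$-valued variables is at least $r$ below its mean with probability at most $e^{-r^2/2n}$. We also use the Dvoretzky--Kiefer--Wolfowitz inequality with Massart's constant \cite{Massart}: if $R_t$ is the number of clocks, out of $n$ given ones, which ring by time $t$, then
\begin{equation}\label{eq:dkw}
\Pro\Big(\sup_{t\ge0}\big|R_t-n(1-e^{-t})\big|>r\Big)\le2e^{-2r^2/n}.
\end{equation}

\section{Proofs of key lemmata}\label{sec:lems}

\subsection{Proof of Lemma~\ref{lem:gap}: gap}

Write $\theta=\theta(p)$ and $Z=Z^p$. We may assume that $\theta<1$.

\medskip
{\bf Part (a).} Put $f_v=\ind\{v\in Z\}-\theta$. Stability of $Z$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:spec} give
\[
\frac d2\,\theta\le\E\big[\ind\{o\in Z\}\deg_Z(o)\big]=d\theta^2+\E\Big[f_o\sum_{u\sim o}f_u\Big]\le d\theta^2+\lambda\theta(1-\theta).
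\]
Dividing by $\theta$ and rearranging yields the bound.

\medskip
{\bf Part (b).} We use the known principle that a sparse factor of i.i.d.\ on a tree has average degree at most $2+o(1)$; see \cite{CHV}. Let $u$ be a neighbour of $o$ and let $\alpha=\Pro(u\in Z\mid o\in Z)$. Since $Z$ is stable and $d\ge5$, we have $\alpha\ge3/d$.

The mutual information of $\ind\{o\in Z\}$ and $\ind\{u\in Z\}$ is an average of two relative entropies. Keeping only the one which corresponds to $o\in Z$, we see that it is at least
\[
\theta\Big(\alpha\log\frac\alpha\theta+(1-\alpha)\log\frac{1-\alpha}{1-\theta}\Big)\ge\theta\Big(\frac3d\log\frac1\theta-\log2\Big).
\]
The entropy of $\ind\{o\in Z\}$ is at most $\theta(\log\frac1\theta+1)$. Lemma~\ref{lem:ent} now gives $\log\frac1\theta\le d\log2+2$. \qed

\subsection{Proof of Lemma~\ref{lem:surv}: survival}

\textbf{Proof outline.} We run each branch against the worst boundary condition, which makes disjoint branches independent. Claim~\ref{clm:bdry} shows that this boundary condition has little effect at $p=\frac12$. Claim~\ref{clm:good} shows that, with probability bounded below uniformly in $k$, the first clique of a branch consists almost entirely of ones at a fixed time. Each vertex then has a number of such neighbouring cliques proportional to $m$, which makes up for the few zeros in its own clique.

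\bigskip

Let $\Phi$ be the standard normal distribution function. Define absolute constants $c$ and $T$ by
\[
8c=1-\Phi(150),\qquad e^{-T}=c/4 .
\]
Throughout, $k$ is large in terms of these constants. We make no attempt to optimise them.

We use spins $\sigma=2\xi^p-1$. For a bridge $\{v,u\}$, let $\sigma^{v,u}$ be the process on $B(v,u)$ with the same data and with $v$ frozen at $-1$. It depends only on the data in $B(v,u)$, and $\sigma_t\ge\sigma^{v,u}_t$ there. Let $K(u)$ be the clique of $u$. The \emph{children} of $y\in K(u)$ are its neighbours outside $K(u)\cup\{v\}$. There are $s-1$ or $s$ of them. For each child $z$ of $y$, monotonicity gives
\begin{equation}\label{eq:nested}
\sigma_t^{v,u}(z)\ge\sigma^{y,z}_t(z).
\end{equation}
The branches $B(y,z)$ are disjoint from each other and from $K(u)$, and all branches are isomorphic.

\begin{clm}\label{clm:bdry}
Let $p=\frac12$ and $\beta(t)=\E\,\sigma^{v,u}_t(u)$. Then $s|\beta(t)|\le3\sqrt s\,e^{t/2}$.
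\end{clm}

\begin{proof}
Let $h$ be the sum of $\sigma_t(u)$ over the $s$ bridges $\{v,u\}$ at $v$. The spins have mean zero and variance one. Lemma~\ref{lem:spec}, applied to the $s$ involutions, therefore gives $\E h^2\le4s$.

With probability $\frac12e^{-t}$, the vertex $v$ starts at $-1$ and does not ring by time $t$. This event is independent of the processes $\sigma^{v,u}$, and on it $h=\sum_u\sigma_t^{v,u}(u)$. By Jensen's inequality, $\frac12e^{-t}s^2\beta(t)^2\le4s$.
\end{proof}

Call $B(v,u)$ \emph{good} if $\sigma^{v,u}_T(u)=1$ and $\sigma_T^{v,u}$ equals $-1$ on at most $cm/4$ vertices of $K(u)$.

\begin{clm}\label{clm:good}
For $p=\frac12$, a branch is good with probability at least $3c$.
\end{clm}

\begin{proof}
Write $K=K(u)$ and set
\[
M_t=\sum_{y\in K}\sigma^{v,u}_t(y),\qquad h_t(y)=\sum_{z\text{ child of }y}\sigma^{y,z}_t(z),\qquad b(t)=20k+\frac m2(1-e^{-t}).
\]
Call a ring of $y\in K$ at time $t\le T$ \emph{bad} if $h_t(y)\le2-b(t)$. By \eqref{eq:nested}, at a ring of $y$ the sum of the neighbouring spins is at least $(M_{t-}-1)+(h_t(y)-1)$. Hence
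\begin{equation}\label{eq:up}
\text{if $M_{t-}\ge b(t)$, then a ring at time $t$ which is not bad sets the spin to $1$.}
\end{equation}

We first count bad rings. For large $k$ we have $s\le2m$ and
\[
2+3\sqrt s\,e^{t/2}\le b(t)/2\qquad\text{for all }t\le T.
\]
Indeed, for $t\le1$ the left side is at most $10k$. For $1\le t\le T$ it is $O(k)$, whereas $b(t)\ge m/4$. The terms of $h_t(y)$ are independent and $b(t)\ge\frac m4\min(t,1)$. So Claim~\ref{clm:bdry} and Hoeffding's inequality give
\[
\Pro\big(h_t(y)\le2-b(t)\big)\le e^{-b(t)^2/8s}\le e^{-m\min(t,1)^2/256}.
\]
The clock of $y$ is independent of the process $h_t(y)$. The expected number of bad rings of $y$ is therefore at most
\[
\int_0^Te^{-m\min(t,1)^2/256}\,dt\le\frac{8\sqrt\pi}{k}+Te^{-m/256}\le\frac{15}k .
\]
Note also that the set of bad rings is independent of the initial spins in $K$.

By the central limit theorem, $\Pro(M_0\ge150k)\ge6c$ for large $k$. Condition on any initial spins in $K$ with $M_0\ge150k$. Let $n=(m-M_0)/2\le m/2$ be the number of vertices of $K$ which start at $-1$, and let $R_t$ be the number of these which ring by time $t$. Consider the following events:
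\begin{enumerate}
\item[(i)] there are at most $60k$ bad rings in $K$;
\item[(ii)] $R_t\ge n(1-e^{-t})-k$ for all $t$;
\item[(iii)] $u$ rings by time $T$ and has no bad ring.
\end{enumerate}
By Markov's inequality and \eqref{eq:dkw}, they fail with probabilities at most $\frac14$, $2e^{-4}$ and $\frac c4+\frac{15}k$ respectively. So all three hold with probability at least $\frac12$. It remains to show that the branch is then good.

We prove by induction over the rings in $K$ up to time $T$ that each ring which is not bad sets the spin to $1$. Suppose that this holds before time $t$. Then, for $k\ge300$,
\begin{align*}
M_{t-}\ge M_0+2R_{t-}-120k&\ge M_0e^{-t}+m(1-e^{-t})-122k\\
&\ge28k+(m-150k)(1-e^{-t})\ge b(t),
\end{align*}
and \eqref{eq:up} completes the induction step. Consequently $\sigma_T^{v,u}(u)=1$, and the number of negative spins in $K$ at time $T$ is at most
\[
ne^{-T}+k+60k\le cm/8+61k\le cm/4.\qedhere
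\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:surv}]
Fix a large $k$. By Claim~\ref{clm:good} and Lemma~\ref{lem:local}, there is $p<\frac12$ for which a branch is good with probability at least $2c$. We work with this $p$.

Call a branch \emph{$0$-solid} if it is good. Call $B(v,u)$ \emph{$(j+1)$-solid} if it is good and each $y\in K(u)$ has at least $cm/2$ children $z$ for which $B(y,z)$ is $j$-solid. These events decrease with $j$ and depend only on the data in the branch. Let $a_j$ be the probability that a branch is $j$-solid.

Each $y$ has at least $m$ children, whose branches are independent. Thus, if $a_j\ge c$, a union bound gives
\[
a_{j+1}\ge2c-m\,\Pro\big(\Bin(m,c)<cm/2\big)\ge2c-me^{-c^2m/2}\ge c.
\]
This step requires no independence between a branch and its sub-branches. It follows that, with probability at least $c$, a branch is \emph{solid}, meaning $j$-solid for every $j$. As the number of children is finite, each vertex in the first clique of a solid branch has at least $cm/2$ children with solid branches.

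Let $Y$ be the union, over all solid branches $B(v,u)$, of the sets $\{y\in K(u):\sigma^{v,u}_T(y)=1\}$. Then $\sigma_T=1$ on $Y$, and $u\in Y$ whenever $B(v,u)$ is solid. Every $y\in Y$ therefore satisfies
\[
\deg_Y(y)\ge\Big(m-1-\frac{cm}4\Big)+\frac{cm}2\ge m+3k>\frac d2
\]
for large $k$. So $Y$ is stable, and $\theta(p)\ge\Pro(o\in Y)\ge c$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:robust}: robustness}

\textbf{Proof outline.} For $d\in\{3,4\}$, a set is stable exactly when each of its vertices has at least two neighbours in it. A component of $Z^p$ which is a bare bi-infinite path could be destroyed by an arbitrarily sparse perturbation. We exclude such components by a resampling argument. A count of edges then shows that the other components lose only a small fraction of their vertices.

\bigskip

Fix $p$ with $\theta(p)>0$, as otherwise there is nothing to prove, and write $Z=Z^p$. A \emph{fork} is a vertex $v\in Z$ with $\deg_Z(v)\ge3$.

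\begin{clm}\label{clm:anchor}
For every edge $\{x,y\}$ there is an event of positive probability, depending only on the data in $B(x,y)$, on which $\xi^p_t(y)=1$ for all $t\ge0$.
\end{clm}

\begin{proof}
Let $y_1,y_2\ne x$ be two neighbours of $y$. By stability of $Z$ and the symmetry of the tree, there is $\tau$ such that, with positive probability, $y_1$ and $y_2$ equal $1$ at all times after $\tau$. By monotonicity the same is true when $y$ is frozen at $1$, and the latter event depends only on the data in $B(y,y_1)\cup B(y,y_2)$.

Intersect it with the independent event that $y$ starts at $1$ and does not ring by time $\tau$. Then $y$ has two agreeing neighbours at each of its rings, so it never changes.
\end{proof}

\begin{clm}\label{clm:fork}
Almost surely, every component of $Z$ contains a fork.
\end{clm}

\begin{proof}
A component without a fork is a bi-infinite path. Suppose that such components occur. Then there are a neighbour $z$ of $o$ and a time $\tau$ such that the following event $A$ has positive probability: the component of $o$ in $Z$ is a bi-infinite path, and $\xi^p_t(o)=1$ and $\xi^p_t(z)=0$ for all $t\ge\tau$. Choose $R$ so large that the intersection $A'$ of $A$ with the event of Lemma~\ref{lem:local}, for $o$, $\tau$ and $R$, also has positive probability.

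Let $L$ be the finite set of vertices of $B(o,z)$ at distance $R+1$ from $o$. Resample independently the data of the vertices of $L$ and of all vertices beyond them. The new data have the original law. By Claim~\ref{clm:anchor}, with positive probability the old data satisfy $A'$ and, under the new data, all vertices of $L$ equal $1$ at all times. We work on this event.

In the new process, the vertices of $B(o,z)$ at distance $R$ from $o$ have $d-1>d/2$ neighbours in $L$, so they eventually equal $1$. Proceeding level by level, so does $z$.

The trajectory of $o$ up to time $\tau$ is unchanged, and hence so is the configuration outside $B(o,z)$ at time $\tau$. After time $\tau$ the old value of $z$ is $0$, so outside $B(o,z)$ the new process dominates the old one. Thus $o$ remains at $1$. Its entire trajectory is therefore unchanged, and so is the entire evolution outside $B(o,z)$.

We conclude that, with positive probability, $o$ is a fork from which there starts an infinite path of vertices of degree two in $Z$. Now let each vertex of degree two in $Z$ send a unit of mass to the first fork in each of its two directions, whenever such a fork exists. A vertex sends at most two units, while $o$ receives infinite mass with positive probability. This contradicts the mass transport principle.
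\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:robust}]
For an invariant random set $Y$, put $\kappa(Y)=\E[\ind\{o\in Y\}(\deg_Y(o)-2)]$. If $Y'\subseteq Y$ are jointly invariant, then mass transport gives
\begin{equation}\label{eq:excess}
\kappa(Y)-\kappa(Y')=\E\Big[\ind\{o\in Y\setminus Y'\}\big(\deg_Y(o)+\deg_{Y'}(o)-2\big)\Big].
\end{equation}

Let $\ep>0$. By Lemmata~\ref{lem:fix} and~\ref{lem:local}, we can choose first $t$ and then $q<p$ so that the set $Y_0=\{v\in Z:\xi^q_t(v)=1\}$ satisfies $\Pro(o\in Z\setminus Y_0)\le\ep$. Obtain $Y_{j+1}$ from $Y_j$ by deleting all vertices with at most one neighbour in $Y_j$, and let $Y=\bigcap_jY_j$. The set $Y$ is stable and $\xi^q_t=1$ on it, so $\theta(q)\ge\Pro(o\in Y)$.

By \eqref{eq:excess} we have $\kappa(Y_0)\ge\kappa(Z)-6\ep$ and $\kappa(Y_{j+1})\ge\kappa(Y_j)$. Bounded convergence then gives $\kappa(Z)-\kappa(Y)\le6\ep$.

Call a fork \emph{damaged} if it, or one of its neighbours in $Z$, lies outside $Y$. The variable
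\[
\ind\{o\in Z\}(\deg_Z(o)-2)-\ind\{o\in Y\}(\deg_Y(o)-2)
\]
is non-negative, and it is at least one when $o$ is a damaged fork. Hence $o$ is a damaged fork with probability at most $6\ep$.

Suppose that $o\in Z$ and that a nearest fork in the component of $o$ is undamaged. All other vertices on the path from this fork to $o$ have degree two in $Z$. Since $Y$ is stable, we see successively that they all belong to $Y$. Thus, for every $R$,
\[
\theta(p)-\theta(q)\le\Pro\big(o\in Z\text{ and its component has no fork within distance $R$ of $o$}\big)+6\ep\cdot4^{R+1}.
\]
By Claim~\ref{clm:fork}, the first term tends to zero as $R\to\infty$. Choosing $R$ large and then $\ep$ small makes the right side arbitrarily small. As $\theta$ is non-decreasing, it is left-continuous at $p$.
\end{proof}

\section{Non-monotonicity in time}\label{sec:time}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Put $p_0=\frac12-\ep$, $a=\ep/2$ and $q=p_0+a<\frac12$. Choose an even $b\ge2$ with $\Pro(\Bin(b,q)\ge b/2)\le a$, and an integer $n$ with $e^{-na}\le a$.

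Take a tree of depth $n$ with root $v$, in which every vertex other than the leaves has $b$ children. Add two \emph{hubs}, each adjacent to all $b^n$ leaves. Finally, attach $N$ pendant vertices to each hub, where $N$ is chosen below.

\medskip
{\bf The upper bound.} At density $p_0$, the process on the tree is dominated by the following one, which uses the same data. A leaf becomes $1$ at its first ring. Any other vertex, when it rings, becomes $1$ if at least $b/2$ of its children equal $1$, and becomes $0$ otherwise.

In this process the children of a vertex evolve independently of each other and of its data. Let $u_j(t)$ be the probability that a vertex at height $j$ above the leaves equals $1$ at time $t$. Then $u_j(0)=p_0$ and $u_j'\le1$ for all $j$, and for $j\ge1$,
\[
u_j'(t)=-u_j(t)+\Pro\big(\Bin(b,u_{j-1}(t))\ge b/2\big).
\]
We claim that $u_j\le q$ on $[0,(j+1)a]$. For $j=0$ this follows from $u_0'\le1$. If it holds for $j-1$, then $u_j'\le a-u_j$ on $[0,ja]$, so that
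\begin{equation}\label{eq:decay}
u_j(t)\le a+(p_0-a)e^{-t}\le p_0\qquad\text{for }t\le ja .
\end{equation}
Since $u_j'\le1$, the claim follows for $j$. Taking $j=n$ and $t_0=na$ in \eqref{eq:decay}, we obtain $\mu^v_{t_0}(p_0)\le2a=\ep$.

\medskip
{\bf The lower bound.} Let $p$ be arbitrary. With probability $p^2e^{-2}$, both hubs start at $1$ and neither rings during $[0,1]$. Independently, consider the event that for each hub more than $(N+b^n)/2$ of its pendant vertices ring during $[0,1]$. Since $1-e^{-1}>\frac12$, its probability tends to one as $N\to\infty$. As $e^{-2}>\frac18$, we can fix $N$, independently of $p$, so that both events hold with probability at least $p^2/8$.

On their intersection, each hub and those of its pendant vertices which rang form a stable set of ones at time $1$. Each leaf of the tree then has two permanent ones among its three neighbours, so it eventually equals $1$. The same follows level by level for the whole tree, including $v$.

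Every change reduces the number of edges with disagreeing endpoints, so the process on this finite graph is eventually constant. Hence $\lim_{t\to\infty}\mu^v_t(p)$ exists and is at least $p^2/8$.

Finally, given $p\in(0,\frac12)$, take $\ep<\min(\frac12-p,\,p^2/8)$. Then $\mu^v_{t_0}(p)\le\ep<\lim_{t\to\infty}\mu_t^v(p)$, which contradicts Conjecture~\ref{conj:B}.
\end{proof}

\end{document}
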